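\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ord}{\operatorname{ord}}

\title{MULTIPLICITY ESTIMATES FOR DIGITAL SEQUENCES ALONG POLYNOMIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Thue--Morse sequence along any polynomial of degree $m\geq2$ has $N$th expansion complexity $\gg N^{1/(2m+1)}$. Along squares we obtain the stronger bound $N^{1/4}(\log N)^{-3/4}$. Previously these complexities were only known to be unbounded, and the problem of proving lower bounds for them was raised by Sun and Winterhof and by Popoli. The same bounds hold for the Rudin--Shapiro sequence and for every non-periodic digital sequence in base $p$ with values in $\F_p$. They follow from multiplicity estimates, polynomial in both degrees, for the generating series.
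\end{abstract}

\section{Introduction}

Let $p$ be a prime, let $s=(s(n))_{n\geq0}$ be a sequence in $\F_p$ and let
\[
G(x)=\sum_{n\geq0}s(n)x^n\in\F_p[[x]]
\]
be its generating series. A \emph{multiplicity estimate} for $G$ is an inequality
\begin{equation}\label{eq:ME}
\ord H(x,G(x))\leq \Theta(\deg_xH,\deg_yH),
\end{equation}
valid for all non-zero $H\in\F_p[x,y]$, where $\ord$ is the order of vanishing at $x=0$. It is a measure of the transcendence of $G$ over $\F_p(x)$.

The same notion appears in the theory of pseudorandom sequences. Following Diem~\cite{Diem}, the \emph{$N$th expansion complexity} $E_N(s)$ is the least total degree of a non-zero $H$ with $\ord H(x,G(x))\geq N$. (One usually puts $E_N(s)=0$ if the first $N$ terms vanish. This convention plays no role here.) Diem showed that a sequence whose generating series is algebraic of small total degree can be recovered efficiently from a short initial segment. One therefore wants lower bounds for $E_N(s)$, and these are what estimates of the form~\eqref{eq:ME} provide.

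Counting monomials shows that $E_N(s)\leq\sqrt{2N}$ for every sequence~\cite{GMN}. Almost all sequences satisfy $E_N(s)\gg\sqrt N$~\cite{GM}. The other extreme is described by the following classical result.

\begin{theorem}[Christol~\cite{Christol}]
The series $G$ is algebraic over $\F_p(x)$, that is, $E_N(s)$ is bounded, if and only if $s$ is $p$-automatic.
\end{theorem}

The best known automatic sequences are the Thue--Morse sequence $t(n)$, the parity of the number of ones in the binary expansion of $n$, and the Rudin--Shapiro sequence, the parity of the number of blocks $11$. Their subsequences along polynomials are just as easy to compute, but they look much more random. Both sequences are normal along squares, by theorems of Drmota, Mauduit and Rivat~\cite{DMR} and of M\"ullner~\cite{Mullner}. For general polynomials the following two results are the closest to our subject.

\begin{theorem}[Allouche~\cite{Allouche}]\label{thm:Allouche}
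Let $P\in\Q[X]$ have degree at least $2$ and satisfy $P(\N)\subset\N$. Then $\sum_n t(P(n))x^n$ is transcendental over $\F_2(x)$.
\end{theorem}

\begin{theorem}[Sun--Winterhof~\cite{SW} for squares, Popoli~\cite{Popoli}]\label{thm:Popoli}
Let $P\in\Z[X]$ be monic of degree $m\geq2$ with $P(\N)\subset\N$. For large $N$, every recurrence $s(n+M)=R(s(n),\dots,s(n+M-1))$, linear or not, satisfied by the first $N$ terms of $s=t\circ P$ has order $M\gg N^{1/m}$.
\end{theorem}

Both theorems have analogues for the Rudin--Shapiro sequence~\cite{AS,SW,Popoli}. Theorem~\ref{thm:Allouche} says that $E_N(t\circ P)\to\infty$, but it gives no rate: for a sufficiently lacunary transcendental series, $E_N$ grows arbitrarily slowly along a subsequence. Theorem~\ref{thm:Popoli} controls only the polynomials $H$ of degree one in $y$. The general comparison of linear and expansion complexity in~\cite{MNW} gives no useful lower bound when the linear complexity is of order $N$, as it is expected to be here.

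Popoli~\cite[Problem~3]{Popoli}, following Sun and Winterhof~\cite{SW}, asked for lower bounds on the expansion complexity of the Thue--Morse sequence along polynomials of degree at least two. He remarked that this seems hard even in small degree. For the Thue--Morse and Rudin--Shapiro sequences along squares, the question of estimating $E_N$ is also Problem~4 in the survey of M\'erai and Winterhof~\cite{MW}. As far as we know, no rate of growth has been established for any such polynomial. One difficulty is that multiplicity estimates are usually derived from a differential or functional equation for $G$, as in~\cite{GM}, and no equation suitable for this purpose is known for these series.

In this article we answer the question of Sun, Winterhof and Popoli by a power lower bound for every polynomial. Here is a simplified statement. The full results are Theorems~\ref{thm:A} and~\ref{thm:B}.

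\begin{theorem}[Simplified version]\label{thm:intro}
Let $f$ be the Thue--Morse or the Rudin--Shapiro sequence. Let $P\in\Q[X]$ have degree $m\geq2$ and satisfy $P(\N)\subset\N$. Then, for large $N$,
\[
E_N(f\circ P)\gg N^{1/(2m+1)}.
\]
If $P\in\Z[X]$ is quadratic, in particular if $P=X^2$, then
\[
E_N(f\circ P)\gg N^{1/4}(\log N)^{-3/4}.
\]
The implied constants depend only on $f$ and $P$.
\end{theorem}

\begin{remark}
One expects the true order of magnitude to be $N^{1/2}$, as for a random sequence. We do not prove this, so the exact order in~\cite[Problem~4]{MW} remains open.
\end{remark}

Let us outline the proofs. We first replace the polynomial $H$ by an algebraic series $\beta$ close to $G$. Let $(h,d)$ be the bi-degree of its minimal polynomial. The sections of $\beta$, obtained by extracting coefficients along progressions whose difference is a power of $p$, lie in a space of dimension at most $(h+1)d$. This quantitative form of Christol's theorem is due to Bridy~\cite{Bridy} and to Bostan, Caruso, Christol and Dumas~\cite{BCCD}. We deduce from it that the coefficients of $\beta$ satisfy a linear relation of length $O((h+1)d)$ at all positions divisible by a certain $q=O(d)$.

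We then show that $s=f\circ P$ violates every such relation early on. As in~\cite{Moshe,SW,Popoli}, we consider $s(a+p^kb)$ for $k$ so large that the terms of the Taylor expansion of $P$ occupy separate blocks of digits. When $a$ passes a threshold, the first block overflows into the second, and the resulting carries depend on the $p$-adic expansion of $P'(a)b$. With two values of $k$ and two values of $b$ we produce a step function that singles out one prescribed residue class modulo $q$ among those occurring in the relation. For a suitable class, this step function does not satisfy the relation.

For quadratic $P$ there is a more economical argument. The difference of two sections of $G$ is close to $\sum_n(f(un)-f(u_0n))x^n$ for certain integers $u,u_0$. By Liouville's inequality, this series must then belong to the field $\F_p(x,\beta)$. Its degree grows exponentially with $u$, so a value $u\asymp\log d$ gives a contradiction. The general scheme of passing to a nearby algebraic point, and then using Liouville's inequality to turn approximate identities into exact ones, is known from multiplicity estimates for solutions of functional equations; see Zorin~\cite{Zorin}, who relies on a transference lemma of Philippon.

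\section{Setting, definitions and basic lemmas}

\subsection{General conventions}

We write $\N=\{0,1,2,\dots\}$ and denote the $p$-adic valuation by $v$. The \emph{bi-degree} of $H\in\F_p[x,y]$ is $(\deg_xH,\deg_yH)$, and $H_x,H_y$ are its partial derivatives. The coefficients of $\gamma\in\F_p((x))$ are denoted by $\gamma_n$. We write $\gamma\equiv\gamma'\pmod{x^B}$ if $\ord(\gamma-\gamma')\geq B$.

\begin{definition}\label{def:digital}
A sequence $f:\N\to\F_p$ is \emph{digital} if there are an integer $r\geq1$ and a function $F:\N\to\F_p$ of period $p^r$, with $F(0)=0$, such that
\[
f(n)=\sum_{j\geq0}F\bigl(\lfloor n/p^j\rfloor\bigr)\qquad(n\in\N).
\]
\end{definition}

\begin{example}\label{ex:pattern}
Let $0<\omega<p^r$ and let $F$ be the indicator function of the class of $\omega$ modulo $p^r$. Then $f$ is a \emph{pattern sequence}: it counts modulo $p$ the occurrences of a fixed block of $r$ digits. The Thue--Morse and Rudin--Shapiro sequences correspond to $(p,r,\omega)=(2,1,1)$ and $(2,2,3)$.
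\end{example}

\subsection{Properties of digital sequences}

Let $f$, $F$, $r$ be as in Definition~\ref{def:digital}. We shall work with the normalized sequence
\[
g(n)=f(p^rn).
\]

\begin{lemma}\label{lem:digital}
\begin{enumerate}
\item[(a)] The sequence $f-g$ has period $p^r$, and $g(pn)=g(n)$. Moreover $g(n)=F_1(n)+g(\lfloor n/p\rfloor)$, where $F_1$ has period $p^r$ and $F_1(0)=g(0)=0$.
\item[(b)] For $0\leq w<p^k$ and $z\in\N$, the difference $g(w+p^kz)-g(z)$ depends only on $k$, $w$ and the class of $z$ modulo $p^r$.
\item[(c)] If $k\geq r$, $0\leq w<p^{k-r}$ and $z\in\N$, then $g(w+p^kz)=g(w)+g(z)$.
\item[(d)] The following are equivalent: $f$ is periodic; $g$ is ultimately periodic; $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $f(n)=F(n)+f(\lfloor n/p\rfloor)$. Hence $g(pn)=g(n)$ and $g=f+\pi$, where $\pi(n)=\sum_{j=1}^rF(p^jn)$ has period $p^{r-1}$. Take $F_1(n)=F(n)+\pi(n)-\pi(\lfloor n/p\rfloor)$.

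(b), (c) Iterating (a), we get
\[
g(w+p^kz)-g(z)=\sum_{j=0}^{k-1}F_1\bigl(\lfloor w/p^j\rfloor+p^{k-j}z\bigr),
\]
which proves (b). In the situation of (c), for each $j$ either $p^r$ divides $p^{k-j}$ or $\lfloor w/p^j\rfloor=0$. So the $j$th term is $F_1(\lfloor w/p^j\rfloor)+F_1(p^{k-j}z)$, and the sum is $g(w)+g(p^kz)-g(z)=g(w)$.

(d) In view of (a), it suffices to show that an ultimately periodic $g$ is zero. Let $M$ be the part prime to $p$ of an ultimate period. Since $g(p^kn)=g(n)$ for all $k$, we have $g(n+M)=g(n)$ for all $n\geq1$. Given $w,z\geq1$, choose a large $k$ with $p^k\equiv1\pmod M$. Then (c) gives $g(w+z)=g(w+p^kz)=g(w)+g(z)$. Thus $g(n)=ng(1)$, and $g(1)=g(p)=0$.
\end{proof}

\begin{remark}\label{rem:pattern}
Pattern sequences are not periodic. Indeed, a non-zero block occurs exactly once in the word obtained by padding it with zeros on both sides, so $g(\omega)=1$.
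\end{remark}

For $n\geq1$ put $\delta(n)=g(n)-g(n-1)$ and $\varepsilon(n)=F_1(n)-F_1(n-1)$. The sequence $\varepsilon$ has period $p^r$, and Lemma~\ref{lem:digital}(a) gives
\begin{equation}\label{eq:delta}
\delta(n)=\begin{cases}\varepsilon(n)+\delta(n/p)&\text{if }p\mid n,\\ \varepsilon(n)&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item[(a)] If $n,n'\geq1$ and $n\equiv n'\pmod{p^{v(n)+r}}$, then $\delta(n)=\delta(n')$.
\item[(b)] If $f$ is not periodic, there are integers $y_1,y_2\geq1$ and $\eta\in\F_p\setminus\{0\}$ such that $\delta(p^ky_1)-\delta(p^ky_2)=\eta$ for all $k\geq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:delta} we have $\delta(n)=\sum_{j=0}^{v(n)}\varepsilon(n/p^j)$, which implies (a). It also follows from~\eqref{eq:delta} that $\delta(p^ky_1)-\delta(p^ky_2)$ does not depend on $k\geq r$. If (b) were false, $\delta$ would therefore be constant on the multiples of $p^r$. By (a) it would have period $p^{2r}$. Then $g$ would have period $p^{2r+1}$, contrary to Lemma~\ref{lem:digital}(d).
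\end{proof}

\subsection{Properties of algebraic series}

\begin{lemma}[Liouville's inequality]\label{lem:Liouville}
Let $H\in\F_p[x,y]$ be irreducible of bi-degree $(h,d)$ with $d\geq1$. Let $A\in\F_p[x,y]$ have bi-degree at most $(h',d')$, and assume that $H$ does not divide $A$. Then, for every $\gamma\in\F_p[[x]]$,
\[
\min\bigl(\ord H(x,\gamma),\ \ord A(x,\gamma)\bigr)\leq hd'+h'd.
\]
\end{lemma}

\begin{proof}
The resultant of $H$ and $A$ with respect to $y$ is a non-zero polynomial in $x$ of degree at most $hd'+h'd$. It belongs to the ideal $(H,A)$ of $\F_p[x,y]$.
\end{proof}

We say that an algebraic series $\beta\in\F_p[[x]]$ has \emph{bi-degree} $(h,d)$ if it is a root of an irreducible $H\in\F_p[x,y]$ of this bi-degree. Then $H_y(x,\beta)\neq0$. Otherwise, differentiating $H(x,\beta)=0$ would show that $H$ divides both $H_y$ and $H_x$. These derivatives would vanish, and $H$ would be a $p$th power.

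\begin{definition}
For a power $q$ of $p$ and $0\leq a<q$, the \emph{section operator} $\Lambda_{q,a}$ on $\F_p((x))$ is given by $\Lambda_{q,a}\gamma=\sum_n\gamma_{qn+a}x^n$. An $\F_p$-subspace of $\F_p((x))$ is \emph{stable} if all these operators map it into itself.
\end{definition}

Since $\Lambda_{q',a'}\Lambda_{q,a}=\Lambda_{qq',a+qa'}$, it is enough to check stability for $q=p$. We recall the short proof of the next lemma for completeness.

\begin{lemma}[Bostan--Caruso--Christol--Dumas~\cite{BCCD}]\label{lem:BCCD}
Let $\beta\in\F_p[[x]]$ be a root of an irreducible polynomial $H$ of bi-degree $(h,d)$. The space
\[
V_\beta=\Bigl\{\frac{A(x,\beta)}{H_y(x,\beta)}\ :\ A\in\F_p[x,y],\ \deg_xA\leq h,\ \deg_yA<d\Bigr\}
\]
is stable and contains $\beta$.
\end{lemma}

\begin{proof}
The choice $A=yH_y-dH$ gives $\beta$. For any $A$ as above, write
\[
AH^{p-1}=\sum_{0\leq i,j<p}x^iy^jA_{i,j}^p,\qquad A_{i,j}\in\F_p[x,y].
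\]
The left side has bi-degree at most $(ph,pd-1)$, so $A_{i,p-1}$ has bi-degree at most $(h,d-1)$. Divide by $H^p$, put $y=\beta+T$ and expand in Laurent series in $T$. Each $A_{i,j}/H$ has at most a simple pole at $T=0$, so the polar part of its $p$th power is a multiple of $T^{-p}$. Hence only $j=p-1$ contributes to the coefficient of $T^{-1}$, and
\[
\frac{A(x,\beta)}{H_y(x,\beta)}=\sum_{i=0}^{p-1}x^i\Bigl(\frac{A_{i,p-1}(x,\beta)}{H_y(x,\beta)}\Bigr)^p.
\]
Since $\gamma(x)^p=\gamma(x^p)$ in $\F_p((x))$, the $i$th fraction on the right is the image of the left side under $\Lambda_{p,i}$.
\end{proof}

\begin{corollary}\label{cor:relation}
Let $\beta\in\F_p[[x]]$ be algebraic of bi-degree $(h,d)$. Let $q$ be a power of $p$ and let $\cA\subset\{0,\dots,q-1\}$ have $2d$ elements. Then there are $c_{\alpha,i}\in\F_p$, not all zero, such that
\begin{equation}\label{eq:relation}
\sum_{\alpha\in\cA}\sum_{i=0}^hc_{\alpha,i}\,\beta_{q(n+i)+\alpha}=0\qquad\text{for all }n\in\N.
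\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:BCCD}, the $(2h+2)d$ series $x^{h-i}\Lambda_{q,\alpha}\beta$ have the form $A(x,\beta)/H_y(x,\beta)$ with $\deg_xA\leq2h$ and $\deg_yA<d$. They lie in a space of dimension at most $(2h+1)d$, so they satisfy a non-trivial linear relation. Take the coefficient of $x^{n+h}$ in this relation.
\end{proof}

The last lemma of this section turns an approximate inclusion of stable spaces into an exact one.

\begin{lemma}\label{lem:rigid}
Let $V\subset\F_p((x))$ and $W\subset\F_p[[x]]$ be stable spaces, and let $B\geq1$ be an integer. Assume that all non-zero elements of $V$ have order less than $B$, and that every element of $W$ is congruent modulo $x^{pB}$ to an element of $V$. Then $W\subset V$.
\end{lemma}

\begin{proof}
For $\gamma\in W$ let $\theta\gamma$ be the unique element of $V$ congruent to $\gamma$ modulo $x^{pB}$. Both $\Lambda_{p,i}\theta\gamma$ and $\theta\Lambda_{p,i}\gamma$ lie in $V$ and are congruent to $\Lambda_{p,i}\gamma$ modulo $x^B$, so they are equal. Thus the set of all differences $\theta\gamma-\gamma$ is preserved by the section operators. It consists of power series without constant term. Every coefficient of a power series is the constant term of one of its sections, so all these differences vanish.
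\end{proof}

\section{Transference lemma}

We now reduce multiplicity estimates to bounds on the approximation of $G$ by algebraic series. For a single series this is a standard use of Hensel's lemma.

\begin{lemma}\label{lem:transfer}
Let $G\in\F_p[[x]]$, and let $H\in\F_p[x,y]$ be irreducible of bi-degree $(h,d)$ with $d\geq1$. If $\ord H(x,G)>4hd+1$, then $H$ has a root $\beta\in\F_p[[x]]$ with
\[
\ord(G-\beta)\geq\ord H(x,G)-2hd.
\]
\end{lemma}

\begin{proof}
Suppose that $H_y=0$. Then $H_x\neq0$, because $H$ is not a $p$th power, and so $H$ does not divide $H_x$. The series $H_x(x,G)$ is the derivative of $H(x,G)$, hence has order greater than $4hd$. This contradicts Lemma~\ref{lem:Liouville}.

Thus $H_y\neq0$, and Lemma~\ref{lem:Liouville} gives $\ord H_y(x,G)\leq2hd$. In particular $\ord H(x,G)>2\ord H_y(x,G)$. Hensel's lemma provides a root $\beta$ with $\ord(G-\beta)\geq\ord H(x,G)-\ord H_y(x,G)$.
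\end{proof}

\begin{corollary}\label{cor:transfer}
Let $\varphi(h,d)\geq0$ be non-decreasing in each variable. Assume that $\ord(G-\beta)\leq d\,\varphi(h,d)$ whenever $\beta\in\F_p[[x]]$ is algebraic of bi-degree $(h,d)$. Then every non-zero $H\in\F_p[x,y]$ of bi-degree $(h,d)$ satisfies
\[
\ord H(x,G)\leq d\,\varphi(h,d)+4hd+h+d.
\]
\end{corollary}

\begin{proof}
Consider an irreducible factor of $H$ of bi-degree $(h_1,d_1)$. If $d_1=0$, it contributes at most $h_1$ to the order. If $d_1\geq1$, it contributes at most $d_1\varphi(h,d)+4hd_1+d_1$ by Lemma~\ref{lem:transfer}. Sum over all factors, counted with multiplicity.
\end{proof}

\section{Principal results}

Throughout this section $f$ is a non-periodic digital sequence, and $P\in\Q[X]$ is a polynomial of degree $m\geq2$ with $P(\N)\subset\N$. We put
\[
s(n)=f(P(n)),\qquad G(x)=\sum_{n\geq0}s(n)x^n,
\]
and keep the notation $r,g,\delta,\varepsilon,y_1,y_2,\eta$ of Section~2. All constants, including the implied ones, depend only on $p$, $f$ and $P$.

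\begin{theorem}\label{thm:A}
There is a constant $C$ such that every non-zero $H\in\F_p[x,y]$ of bi-degree $(h,d)$ satisfies
\[
\ord H(x,G(x))\leq C\,(h+1)^m(d+1)^{m+1}.
\]
\end{theorem}

\begin{theorem}\label{thm:B}
Assume that $P\in\Z[X]$ and $m=2$. There is a constant $C$ such that every non-zero $H\in\F_p[x,y]$ of bi-degree $(h,d)$ satisfies
\[
\ord H(x,G(x))\leq C\,(h+1)^2(d+1)^2\log^3(d+2).
\]
\end{theorem}

\begin{remark}
For $d=1$, Theorem~\ref{thm:A} shows that the first $N$ terms of $s$ have linear complexity $\gg N^{1/m}$. This is the order given by Theorem~\ref{thm:Popoli}. A smaller exponent of $h$ would improve on that bound.
\end{remark}

The two theorems are deduced at the end of the section from Propositions~\ref{prop:general} and~\ref{prop:quadratic}. We begin with the step functions mentioned in the introduction.

\begin{lemma}\label{lem:step}
There is a constant $C_1$ with the following property. For all integers $h\geq0$ and $d\geq1$ there exist a power $q$ of $p$, a set $\cA\subset\{0,\dots,q-1\}$ with $2d$ elements, and an integer $a^*\geq L:=(h+2)q$, such that for every $\alpha_0\in\cA$ one can find $n_1,n_2,n_3,n_4\in q\N$ satisfying:
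\begin{enumerate}
\item[(i)] $a^*+L+n_j\leq C_1(h+1)^md^{m+1}$ for $1\leq j\leq4$;
\item[(ii)] for every $a\in\cA+q\Z$ with $|a-a^*|\leq L$, the element
\[
\Delta(a)=s(a+n_1)-s(a+n_2)-s(a+n_3)+s(a+n_4)
\]
equals $\eta$ if $a\geq a^*$ and $a\equiv\alpha_0\pmod q$, and equals $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $D\geq1$ with $DP\in\Z[X]$ and write
\begin{equation}\label{eq:Taylor}
P(X+DY)=P(X)+\sum_{j=1}^mU_j(X)Y^j.
\end{equation}
The polynomial $U_j$ lies in $\Z[X]$, has degree $m-j$, and has a positive leading coefficient.

\medskip
\emph{Step 1: the residue classes.} Since $m\geq2$, we can fix an integer $a_0$ with $U_1(a_0)U_1'(a_0)\neq0$. Put
\[
e=v(U_1(a_0)),\qquad e'=v(U_1'(a_0)),\qquad M=p^{e+e'+1}.
\]
Both valuations are constant on the class $a_0+M\Z$, so we may assume $0\leq a_0<M$. For $a$ in this class, $u(a)=U_1(a)/p^e$ is an integer prime to $p$.

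Let $\lambda$ be the least integer with $p^\lambda\geq2d$, and set
\begin{gather*}
\sigma=\lambda+2e'+r,\qquad \rho=r+\max(v(y_1),v(y_2)),\qquad q=p^{\sigma+\rho+e},\\
\cA=\{a_0+Mi:\ 0\leq i<2d\}.
\end{gather*}
Then $q\ll d$ and $Mp^\lambda$ divides $q$. Hence $\cA\subset\{0,\dots,q-1\}$ and $\cA+q\Z\subset a_0+M\Z$. For distinct $\alpha,\alpha'\in\cA$, the quotient $(U_1(\alpha)-U_1(\alpha'))/(\alpha-\alpha')$ is congruent to $U_1'(a_0)$ modulo $M$. Since $v(\alpha-\alpha')\leq e+e'+\lambda$, we get
\begin{equation}\label{eq:separate}
v\bigl(u(\alpha)-u(\alpha')\bigr)=v(\alpha-\alpha')+e'-e\leq\sigma-r.
\end{equation}

\medskip
\emph{Step 2: the threshold.} Let $R$ be a large constant and let $K$ be the least integer with $p^K\geq(RL)^m$. Note that $q$ divides $p^K$. Let $\xi$ be the largest real solution of $P(\xi)=p^{K+e}$, and put $a^*=\lceil\xi\rceil$. For $|a-a^*|\leq L$ we have $a\asymp RL$ and
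\[
P(a)-p^{K+e}=O(p^K/R),\qquad U_j(a)q^j=O(p^K/R)\quad(1\leq j\leq m),
\]
with implied constants independent of $R$, $h$ and $d$. We can therefore fix $R$, independently of $h$ and $d$, so that $a^*\geq L$, the polynomial $P$ is increasing on $[a^*-L,\infty)$, and
\begin{equation}\label{eq:sizes}
P(a)<p^{K+e}+p^{K+e-r},\qquad 0<U_j(a)q^j\leq\tfrac12p^{K-r},\qquad 2p^e\leq\tfrac12p^{K-r}
\end{equation}
for $|a-a^*|\leq L$ and $1\leq j\leq m$. For integers $a$ in this range, $P(a)\geq p^{K+e}$ if and only if $a\geq a^*$.

\medskip
\emph{Step 3: separation of the digits.} From now on $a\in\cA+q\Z$ and $|a-a^*|\leq L$. Put $K'=K+r+1$. Let $k\in\{K,K'\}$, let $1\leq b\leq q$, and put $z=u(a)b$. Consider the partial sums
\[
S_j=P(a)+\sum_{i=1}^jp^{ki}U_i(a)b^i\qquad(1\leq j\leq m).
\]
By~\eqref{eq:sizes} and induction on $j$, we have $S_j<p^{kj+K-r}\leq p^{k(j+1)-r}$. By~\eqref{eq:Taylor}, $S_m=P(a+p^kDb)$. Repeated use of Lemma~\ref{lem:digital}(c) gives
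\[
g\bigl(P(a+p^kDb)\bigr)=g\bigl(P(a)+p^{k+e}z\bigr)+\sum_{j=2}^mg\bigl(U_j(a)b^j\bigr).
\]
The last sum does not depend on $k$. Neither does the value of $f-g$ at $P(a+p^kDb)$, because this integer is congruent to $P(a)$ modulo $p^r$. Moreover $P(a)<p^{K'+e-r}$, so $g(P(a)+p^{K'+e}z)=g(P(a))+g(z)$. We conclude that
\begin{equation}\label{eq:twolevels}
s(a+p^KDb)-s(a+p^{K'}Db)=g\bigl(P(a)+p^{K+e}z\bigr)-g(z)-g(P(a)).
\end{equation}
There are two cases.
\begin{itemize}
\item If $a<a^*$, then $P(a)<p^{K+e}$. By Lemma~\ref{lem:digital}(b), the right side of~\eqref{eq:twolevels} depends on $z$ only through its class modulo $p^r$.
\item If $a\geq a^*$, then $P(a)=w+p^{K+e}$ with $0\leq w<p^{K+e-r}$. By Lemma~\ref{lem:digital}(c), the right side of~\eqref{eq:twolevels} equals $\delta(z+1)-g(1)$.
\end{itemize}

\medskip
\emph{Step 4: isolation of one class.} Given $\alpha_0\in\cA$, choose integers $b_1,b_2\in[1,p^{\sigma+\rho}]$ with
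\[
u(\alpha_0)b_i+1\equiv p^\sigma y_i\pmod{p^{\sigma+\rho}}\qquad(i=1,2).
\]
They are prime to $p$ and congruent to each other modulo $p^\sigma$. Put
\[
n_1=p^KDb_1,\qquad n_2=p^{K'}Db_1,\qquad n_3=p^KDb_2,\qquad n_4=p^{K'}Db_2.
\]
These are multiples of $q$, and $a^*+L+n_j\ll L^mq\ll(h+1)^md^{m+1}$. This proves (i).

Let $z_i=u(a)b_i$. Then $z_1\equiv z_2\pmod{p^\sigma}$, and $\sigma\geq r$. By Step 3, $\Delta(a)=0$ for $a<a^*$, while
\[
\Delta(a)=\delta(z_1+1)-\delta(z_2+1)\qquad\text{for }a\geq a^*.
\]
To evaluate the last expression, let $\alpha\in\cA$ be congruent to $a$ modulo $q$. Then $u(a)\equiv u(\alpha)\pmod{p^{\sigma+\rho}}$.

If $\alpha=\alpha_0$, then $z_i+1\equiv p^\sigma y_i\pmod{p^{\sigma+\rho}}$. Lemma~\ref{lem:delta} gives $\delta(z_i+1)=\delta(p^\sigma y_i)$, and hence $\Delta(a)=\eta$.

If $\alpha\neq\alpha_0$, then $z_1+1\equiv(u(\alpha)-u(\alpha_0))b_1\pmod{p^\sigma}$. By~\eqref{eq:separate}, $v(z_1+1)\leq\sigma-r$. Lemma~\ref{lem:delta}(a) gives $\delta(z_1+1)=\delta(z_2+1)$, and hence $\Delta(a)=0$. This proves (ii).
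\end{proof}

\begin{proposition}\label{prop:general}
If $\beta\in\F_p[[x]]$ is algebraic of bi-degree $(h,d)$, then
\[
\ord(G-\beta)\leq C_1(h+1)^md^{m+1}.
\]
\end{proposition}

\begin{proof}
Suppose the contrary, so that $s(n)=\beta_n$ for all $n\leq C_1(h+1)^md^{m+1}$. Take $q$, $\cA$, $a^*$ from Lemma~\ref{lem:step}, and then $c_{\alpha,i}$ from Corollary~\ref{cor:relation}. Choose $\alpha_0\in\cA$ such that not all $c_{\alpha_0,i}$ vanish, and let $i_0$ be the largest index with $c_{\alpha_0,i_0}\neq0$. Let $n_1,\dots,n_4$ and $\Delta$ be attached to $\alpha_0$ by Lemma~\ref{lem:step}.

Define the integer $n$ by
\[
a^*\leq q(n+i_0)+\alpha_0<a^*+q.
\]
Then $n\geq0$, and all the integers $q(n+i)+\alpha$ with $\alpha\in\cA$, $0\leq i\leq h$ lie within distance $L$ of $a^*$. Apply~\eqref{eq:relation} at the four points $n+n_j/q$. By (i), every coefficient of $\beta$ that occurs is equal to the corresponding term of $s$. Combining the four relations, we obtain
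\[
\sum_{\alpha\in\cA}\sum_{i=0}^hc_{\alpha,i}\,\Delta\bigl(q(n+i)+\alpha\bigr)=0.
\]
By (ii), the terms with $\alpha\neq\alpha_0$ vanish, and so do those with $\alpha=\alpha_0$ and $i<i_0$. The terms with $\alpha=\alpha_0$ and $i>i_0$ vanish by the choice of $i_0$. We are left with $c_{\alpha_0,i_0}\eta=0$, a contradiction.
\end{proof}

We turn to quadratic polynomials. For $u\geq1$ and $c\geq0$ put
\[
T_{u,c}(x)=\sum_{n\geq0}g(un+c)x^n,\qquad T_u=T_{u,0}.
\]
Note that $T_{pu}=T_u$.

\begin{lemma}\label{lem:degree}
If $u$ is prime to $p$, then $T_u$ is algebraic over $\F_p(x)$ of degree at least $p^u$.
\end{lemma}

\begin{proof}
Let $\Psi(X)=(1-X)T_1(X)=\sum_{n\geq1}\delta(n)X^n$. By~\eqref{eq:delta},
\[
\Psi-\Psi^p=\sum_{n\geq1}\varepsilon(n)X^n=\frac{1}{(1-X)^{p^r}}\sum_{n=1}^{p^r}\varepsilon(n)X^n.
\]
The right side has no pole on the projective line except possibly at $X=1$. Since $g$ is not ultimately periodic, $\Psi$ does not belong to $\mathcal K=\overline{\F}_p(X)$. So $\mathcal K(\Psi)$ is an Artin--Schreier extension of $\mathcal K$ of degree $p$, unramified outside $X=1$. It is ramified at $X=1$, because $\mathcal K$ has no non-trivial extension that is unramified everywhere.

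For each $u$th root of unity $\zeta$, the extension generated by $\Psi(\zeta X)$ is therefore ramified exactly at $X=\zeta^{-1}$. None of these $u$ extensions is contained in the compositum of the others. Hence their compositum has Galois group $\F_p^u$, acting by independent translations $\Psi(\zeta X)\mapsto\Psi(\zeta X)+\tau_\zeta$ with $\tau_\zeta\in\F_p$. Now
\[
u\,T_u(X^u)=\sum_{\zeta^u=1}\frac{\Psi(\zeta X)}{1-\zeta X}.
\]
The automorphism $(\tau_\zeta)$ adds $\sum_\zeta\tau_\zeta/(1-\zeta X)$ to this element, and these $p^u$ rational functions are distinct. So $T_u(X^u)$ has degree exactly $p^u$ over $\mathcal K$. The lemma follows, since $\mathcal K$ is an algebraic extension of $\F_p(X^u)$.
\end{proof}

\begin{proposition}\label{prop:quadratic}
Assume that $P\in\Z[X]$ and $m=2$. There is a constant $C_2$ such that every algebraic $\beta\in\F_p[[x]]$ of bi-degree $(h,d)$ satisfies
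\[
\ord(G-\beta)\leq C_2(h+1)^2d^2\log^3(d+2).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a series outside $\F_p(x,\beta)$.} Let $\kappa>0$ be the leading coefficient of $P$. Fix $a_0\in\N$ with $u_0=P'(a_0)>0$. Put $e=v(u_0)$ and let $d_0$ be the degree of $T_{u_0}$ over $\F_p(x)$. Let $l$ be the least integer with $p^l>dd_0$, and put
\[
a=a_0+p^{e+1}l,\qquad u=P'(a)=u_0+2\kappa p^{e+1}l.
\]
Then $a\ll u\ll\log(d+2)$. The integer $u/p^e$ is prime to $p$ and is at least $l$. By Lemma~\ref{lem:degree}, the degree of $T_u$ exceeds $dd_0$. Hence
\begin{equation}\label{eq:outside}
S:=T_u-T_{u_0}\notin\F_p(x,\beta).
\end{equation}

\medskip
\emph{Step 2: two stable spaces.} Let $\Pi$ be the space of power series whose coefficients have period $p^r$. It is stable, and consists of the fractions $A(x)/(1-x)^{p^r}$ with $\deg A<p^r$. Let $H$ be the irreducible polynomial of $\beta$, and put $V=V_\beta+\Pi$. This is a stable subspace of $\F_p(x,\beta)$. Its elements have the form
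\[
\frac{A(x,\beta)}{(1-x)^{p^r}H_y(x,\beta)},\qquad\deg_xA\leq h+p^r,\quad\deg_yA<d.
\]
By Lemma~\ref{lem:Liouville}, the non-zero ones have order less than $B=(2h+p^r+1)d$.

Let $q$ be the least power of $p$ with $q\geq uu_0$. Let $W$ be the space spanned by $\Pi$ and the series $\Lambda_{q,i}S$, $0\leq i<q$. We claim that $W$ contains every section of $S$, including $S$ itself. In particular $W$ is stable.

Indeed, let $0\leq i<p^j$ and $\xi=i/p^j$. Then $u(p^jn+i)=w+p^j(un+\lfloor u\xi\rfloor)$, where $w\in[0,p^j)$ does not depend on $n$. The same holds for $u_0$. By Lemma~\ref{lem:digital}(b),
\[
\Lambda_{p^j,i}S\in T_{u,\lfloor u\xi\rfloor}-T_{u_0,\lfloor u_0\xi\rfloor}+\Pi.
\]
Divide $[0,1)$ into $uu_0$ equal intervals, closed on the left and open on the right. The pair $(\lfloor u\xi\rfloor,\lfloor u_0\xi\rfloor)$ is constant on each of them, and each contains a multiple of $1/q$. This proves the claim.

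\medskip
\emph{Step 3: comparison of the spaces.} Put $B_1=pqB$, and let $k$ be the least integer with $p^{k-r}>a+P(a)+uB_1$. Then $B_1\ll uB$ and $p^k\ll u^2B$. We have
\[
P(a+p^kb)=P(a)+p^kub+p^{2k}\kappa b^2,
\]
where $P(a)<p^{k-r}$ and $P(a)+p^kub<p^{2k-r}$ for $0\leq b<B_1$. By Lemma~\ref{lem:digital}(a) and (c),
\[
s(a+p^kb)=s(a)+g(ub)+g(\kappa b^2)\qquad(0\leq b<B_1).
\]
The same identity holds with $a_0,u_0$ in place of $a,u$, because $P(a_0)\leq P(a)$ and $u_0\leq u$. Subtracting, we find
\[
S\equiv\Lambda_{p^k,a}G-\Lambda_{p^k,a_0}G-\frac{s(a)-s(a_0)}{1-x}\pmod{x^{B_1}}.
\]

Suppose that $\ord(G-\beta)\geq p^kB_1$. Then $G$ can be replaced by $\beta$ in this congruence, so $S$ is congruent modulo $x^{B_1}$ to an element of $V$. Consequently each $\Lambda_{q,i}S$, and hence each element of $W$, is congruent modulo $x^{pB}$ to an element of $V$. Lemma~\ref{lem:rigid} gives $S\in W\subset V$, contrary to~\eqref{eq:outside}. Therefore
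\[
\ord(G-\beta)<p^kB_1\ll u^3B^2\ll(h+1)^2d^2\log^3(d+2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Apply Corollary~\ref{cor:transfer}. By Proposition~\ref{prop:general} we may take $\varphi(h,d)=C_1(h+1)^md^m$, which gives Theorem~\ref{thm:A}. In the quadratic case, Proposition~\ref{prop:quadratic} allows $\varphi(h,d)=C_2(h+1)^2d\log^3(d+2)$, which gives Theorem~\ref{thm:B}.
\end{proof}

\section{Applications}

\subsubsection*{Expansion complexity of digital sequences along polynomials}

\begin{theorem}\label{thm:EN}
Let $f:\N\to\F_p$ be a non-periodic digital sequence. Let $P\in\Q[X]$ have degree $m\geq2$ and satisfy $P(\N)\subset\N$. Then $E_N(f\circ P)\gg N^{1/(2m+1)}$ for large $N$. If $P\in\Z[X]$ and $m=2$, then $E_N(f\circ P)\gg N^{1/4}(\log N)^{-3/4}$.
\end{theorem}

\begin{proof}
Let $E=E_N(f\circ P)$. Theorem~\ref{thm:A} gives $N\leq C(E+1)^{2m+1}$. In the quadratic case, Theorem~\ref{thm:B} and the trivial bound $E\leq N$ give $N\leq C(E+1)^4\log^3(N+2)$.
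\end{proof}

By Remark~\ref{rem:pattern}, this applies to all the pattern sequences of Example~\ref{ex:pattern}. In particular it proves Theorem~\ref{thm:intro}.

\subsubsection*{Expansion complexity of the Legendre sequence}

Corollary~\ref{cor:relation} and Lemma~\ref{lem:transfer} do not involve digits, and can also be combined with estimates for correlations. We give one example.

Let $\ell$ be an odd prime. The Legendre sequence $\mathcal L:\N\to\F_2$ takes the value $1$ exactly at the quadratic non-residues modulo $\ell$. We use the following consequence of Weil's bound (see~\cite{MS}): if $A\in\F_\ell[X]$ is squarefree and non-constant, and $1\leq M\leq\ell$, then
\begin{equation}\label{eq:Weil}
\Bigl|\sum_{n=1}^M\Bigl(\frac{A(n)}{\ell}\Bigr)\Bigr|\ll(\deg A)\sqrt\ell\,\log\ell.
\end{equation}
Here and below the implied constants are absolute.

\begin{theorem}
For all large primes $\ell$ and $\sqrt\ell\,\log\ell\leq N\leq\ell$,
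\[
E_N(\mathcal L)\gg\Bigl(\frac{N}{\sqrt\ell\,\log\ell}\Bigr)^{1/3}.
\]
\end{theorem}

\begin{proof}
Let $G$ be the generating series of $\mathcal L$ and let $E=E_N(\mathcal L)$. A polynomial realizing $E$ has an irreducible factor $H$, of total degree $E_1\leq E$ and bi-degree $(h,d)$, with $\ord H(x,G)\geq E_1N/E$. If $E_1N/E\leq5E_1^2$, then $N\leq5E^2$ and we are done. Otherwise $d\geq1$, and Lemma~\ref{lem:transfer} gives a root $\beta$ of $H$ with
\[
\ord(G-\beta)\geq N_1:=\lceil E_1N/(2E)\rceil.
\]
Note that $N_1\leq\ell$.

Apply Corollary~\ref{cor:relation} with a power $q$ of $2$ such that $2d\leq q<4d$. We obtain a non-empty set $I$ of integers in $[0,(h+1)q)$ with $\sum_{i\in I}\beta_{qn+i}=0$ for all $n\in\N$. Put $M=\lfloor N_1/q\rfloor-h-1$. If $M\geq1$, then $A(X)=\prod_{i\in I}(qX+i)$ is squarefree modulo $\ell$. For $1\leq n\leq M$ all the factors of $A(n)$ lie in $[1,N_1)$, so $A(n)$ is a non-zero square modulo $\ell$. By~\eqref{eq:Weil}, $M\ll(h+1)d\sqrt\ell\,\log\ell$. Whether or not $M\geq1$, it follows that
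\[
N_1\leq q(M+h+2)\ll E_1^3\sqrt\ell\,\log\ell.
\]
Hence $N\ll E^3\sqrt\ell\,\log\ell$.
\end{proof}

\end{document}
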